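\documentclass[a4paper,11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}

\def\DB{\mathrm{D^{b}}}
\def\OO{\mathscr{O}}
\def\EE{\mathscr{E}}
\def\LL{\mathscr{L}}
\def\RR{\mathscr{R}}
\def\II{\mathscr{I}}
\def\HH{\mathscr{H}}
\def\CC{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{\sc A short proof of Abuaf's theorem on homological units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Abuaf says that derived equivalences preserve the graded algebra $H^{\bullet}(X,\OO_X)$ in dimension at most $4$, and in every dimension under several other hypotheses. We replace the case-by-case proof with one short argument on the leading term of a Chern character. One of the hypotheses allows transcendental $(1,1)$-classes, which the original argument does not account for. We treat them with line bundles defined near the diagonal.
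\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be smooth connected complex projective varieties, and suppose that there is an exact $\CC$-linear equivalence $\DB(X)\simeq\DB(Y)$. For each $j$, the sum $\sum_{p-q=j}h^{p,q}$ then takes the same value on $X$ and on $Y$, since it is the dimension of a Hochschild homology group \cite{Orl03}. One expects the individual terms to agree as well:

\begin{conj}
The Hodge numbers of a smooth complex projective variety depend only on its derived category.
\end{conj}

Popa and Schnell proved the invariance of $h^{0,1}$, which settles dimension $3$ \cite{PS11}. Dimension $4$ was completed recently, by combining the invariance of the signature with the theorem below \cite{Ant26}. Further Hodge numbers, among them $h^{0,2}$, are treated in \cite{Abu26a,Abu26b}. The invariance of all the $h^{0,p}$ was announced in \cite{Abu19}, but \cite{Abu26b} regards $h^{0,3}$ as open. None of these results is used here.

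\bigskip

Our subject is the main theorem of \cite{Abu17}, which concerns the whole algebra $H^{\bullet}(X,\OO_X)$. Its complete form, with two more cases, is Theorem \ref{full}.

\begin{theo}[Abuaf]\label{main}
Let $\Phi:\DB(X)\to\DB(Y)$ be an equivalence. The graded algebras $H^{\bullet}(X,\OO_X)$ and $H^{\bullet}(Y,\OO_Y)$ are isomorphic in each of the following cases:
\begin{enumerate}
\item the kernel of $\Phi$ is a shifted vector bundle away from a closed subset of $X\times Y$ which dominates neither factor,
\item the algebras $\bigoplus_p H^p(X,\Omega^p_X)$ and $\bigoplus_p H^p(Y,\Omega^p_Y)$ are generated in degree $p=1$,
\item $\dim X\leq 4$.
\end{enumerate}
\end{theo}

\begin{cor}[\cite{PS11,Abu17}]\label{hodge}
Derived equivalent threefolds have equal Hodge numbers, and so do derived equivalent fourfolds with equal $h^{1,1}$.
\end{cor}

The proof in \cite{Abu17}, which is the only earlier one I know, looks for a line bundle whose image has non-zero rank and then applies the trace map. The line bundle is found separately in each case. This takes relative Serre vanishing and global generation, the bijectivity of the cohomological Fourier--Mukai transform, a multinomial expansion of the Riemann--Roch formula, and a growth estimate for twists.

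In Section 2 these steps are replaced by a single observation. Let $\gamma$ be the first non-zero component of the Chern character of $\Phi^{-1}(\CC(y))$. If no line bundle works, then $\gamma$ is orthogonal to all products of divisors. This cannot happen in dimension at most $4$. Nor can it happen when $\gamma$ has bottom or top degree, and each hypothesis on the kernel puts $\gamma$ in one of these two degrees. I keep two ideas from \cite{Abu17}: the use of the trace, and the use of the Hodge--Riemann relations against the equality $\chi(\CC(y),\CC(y))=0$ on a fourfold. The way intersection numbers are extracted from Euler characteristics is that of Snapper and Kleiman \cite{Kle66}.

\bigskip

This argument recovers everything that the original one establishes. However, in the second case of Theorem \ref{main}, both arguments need generation by \emph{divisor} classes, whereas the statement allows arbitrary $(1,1)$-classes. Section 3 proves that case as stated, from Serre duality and the Hochschild--Kostant--Rosenberg isomorphism.

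\section{Homological units and their derived invariance}

All functors are derived. For $F\in\DB(X)$, the rule $a\mapsto \mathrm{id}_F\otimes a$ is a morphism of graded algebras
\[
H^{\bullet}(\OO_X)\longrightarrow\Hom^{\bullet}(F,F).
\]
Its composition with the trace is multiplication by $\rk F$, so it is split injective when $\rk F\neq0$. Any graded algebra with such an injection for all $F$ of non-zero rank embeds in $H^{\bullet}(\OO_X)$, as one sees by taking $F=\OO_X$. For varieties, the definition of \cite{Abu17} therefore comes down to the following.

\begin{defi}
The \textbf{homological unit} of $\DB(X)$ is the graded algebra $H^{\bullet}(\OO_X)$. An object $F$ is \textup{unitary} if the graded algebra $\Hom^{\bullet}(F,F)$ is isomorphic to it.
\end{defi}

Line bundles are unitary. If $\Phi:\DB(X)\to\DB(Y)$ is an equivalence and $F$ is a unitary object with $\rk\Phi(F)\neq0$, we get an injection of graded algebras
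\begin{equation}\label{trace}
H^{\bullet}(\OO_Y)\hookrightarrow\Hom^{\bullet}(\Phi(F),\Phi(F))\simeq H^{\bullet}(\OO_X).
\end{equation}
Both sides are finite dimensional. Hence \eqref{trace} is an isomorphism as soon as there is also an injection in the other direction.

\bigskip

We use two groups of textbook facts. First, $X$ and $Y$ have the same dimension $n$, the functor $\Phi$ has a kernel $\EE\in\DB(X\times Y)$, and
\begin{equation}\label{points}
\Phi(\CC(x))\simeq\EE|_{x\times Y},\qquad
\Phi^{-1}(\CC(y))\simeq(\EE|_{X\times y})^{\vee}\otimes\omega_X[n]
\end{equation}
for all $x\in X$ and $y\in Y$ \cite[Chapter 5]{Huy06}.

Second, let $h$ be an ample class on $X$ and put $\Hdg^j=H^{2j}(X,\mathbb{Q})\cap H^{j,j}(X)$. The Lefschetz $(1,1)$ theorem, hard Lefschetz and the Hodge--Riemann relations \cite{Voi02} give:
\begin{itemize}
\item[(a)] $\Hdg^j$ is spanned by products of divisor classes for $j\in\{0,1,n-1,n\}$;
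\item[(b)] the intersection pairing $\Hdg^j\times\Hdg^{n-j}\to\mathbb{Q}$ is perfect;
\item[(c)] if $n=4$ and $0\neq\gamma\in\Hdg^2$ satisfies $\gamma h=0$, then $\int_X\gamma^2>0$.
\end{itemize}
Call a class in $\Hdg^j$ \emph{null} if it is orthogonal to every product of $n-j$ divisor classes. By (a) and (b), a non-zero null class has $2\leq j\leq n-2$.

\begin{theo}[Abuaf]\label{full}
Let $\Phi:\DB(X)\to\DB(Y)$ be an equivalence with kernel $\EE$, and let $n=\dim X$. Suppose that we are in one of these cases:
\begin{enumerate}
\item $\EE$ is a shifted vector bundle away from a closed subset of $X\times Y$ which dominates neither factor,
\item $\ch(\EE)$ vanishes in cohomological degrees less than $2n$,
\item the algebras $\bigoplus_p H^p(X,\Omega^p_X)$ and $\bigoplus_p H^p(Y,\Omega^p_Y)$ are generated in degree $p=1$,
\item $X=Y$ and $\Phi$ is a spherical twist or a $\mathbb{P}$-twist,
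\item $n\leq4$.
\end{enumerate}
Then each of $\Phi$ and $\Phi^{-1}$ sends some unitary object to an object of non-zero rank, and $H^{\bullet}(\OO_X)\simeq H^{\bullet}(\OO_Y)$ as graded algebras.
\end{theo}

\begin{proof}
Fix a general point $y\in Y$ and put $P=\Phi^{-1}(\CC(y))$. For every $G\in K_0(X)$, the Riemann--Roch formula gives
\[
\rk\Phi(G)=\chi(\Phi(G),\CC(y))=\chi(G,P)=\int_X\ch(G^{\vee})\ch(P)\td(X).
\]
The choice $G=\Phi^{-1}(\OO_Y)$ shows that $\ch(P)\neq0$. Let $\gamma=\ch_k(P)\in\Hdg^k$ be its first non-zero component. If $\ch_i(G)=0$ for $i<n-k$, only one term of the integral survives:
\begin{equation}\label{leading}
\rk\Phi(G)=\pm\int_X\ch_{n-k}(G)\,\gamma.
\end{equation}

\emph{Claim. If $\rk\Phi(L)=0$ for every line bundle $L$, then $\gamma$ is null, $2\leq k\leq n-2$, and $n\geq5$.}

\smallskip

Apply \eqref{leading} to $G=\prod_{i=1}^{n-k}([L_i]-[\OO_X])$, where the $L_i$ are arbitrary line bundles. This class is a linear combination of line bundles, and its Chern character starts with $\prod_i c_1(L_i)$. So $\gamma$ is null, and $2\leq k\leq n-2$. If $n\leq4$, this forces $n=4$ and $k=2$. Then $\gamma h\in\Hdg^3$ is null, hence zero, and $\int_X\gamma^2>0$ by (c). But \eqref{leading} with $G=P$ gives $\pm\int_X\gamma^2=\rk\CC(y)=0$. This proves the claim.

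\bigskip

By \eqref{points}, the first non-zero component of the Chern character of $\EE_y=\EE|_{X\times y}$ also has index $k$. We now go through the five cases.

\begin{enumerate}
\item The object $\EE_y$ is a non-zero shifted vector bundle, so $k=0$.

\item Chern characters commute with restriction, so $k=n$.

\item If $H^1(X,\Omega^1_X)$ is spanned by divisor classes, or more generally if the Hodge classes of $X$ are polynomials in divisor classes, then $\gamma$ is not null, by (b).

\item The definition of the twists as cones \cite[Chapter 8]{Huy06} gives $[\EE]=[\OO_\Delta]$ for a $\mathbb{P}$-twist, and $[\EE]=[\OO_\Delta]-[S^{\vee}\boxtimes S]$ for the twist by a spherical object $S$. Thus $[\EE_y]$ is $[\CC(y)]$ or $[\CC(y)]-(\rk S)[S^{\vee}]$. This class either has non-zero rank or equals $[\CC(y)]$, so $k=0$ or $k=n$.

\item We have $n\leq4$.
\end{enumerate}

Each time the conclusion of the claim fails, so $\rk\Phi(L)\neq0$ for some line bundle $L$. The same holds for $\Phi^{-1}$, with $\EE|_{x\times Y}$ in place of $\EE_y$, and \eqref{trace} gives the isomorphism.

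There remains case 3 with no assumption on divisors. Theorem \ref{diag} below, applied in both directions, shows that $H^{\bullet}(\OO_X)\simeq H^{\bullet}(\OO_Y)$. The objects $\Phi^{-1}(\OO_Y)$ and $\Phi(\OO_X)$ are then unitary, and their images have rank one.
\end{proof}

Let me explain why case 3 needs this last step. The argument in the arXiv version of \cite{Abu17} shows that a certain algebraic class is orthogonal to all products of divisors, and infers that it is zero. The hypothesis does not justify this inference. On an abelian variety, $\bigoplus_pH^p(\Omega^p)$ is always generated in degree $1$. Yet a very general abelian fourfold of Weil type carries non-zero null classes, and these can be algebraic \cite{Sch88}.

\begin{proof}[Proof of Corollary \ref{hodge}]
The numbers $h^{p,0}=h^{0,p}$ agree by Theorem \ref{full}. In dimension $3$, the invariant sums $\sum_{p-q=j}h^{p,q}$ for $j=0,1$ are $2+2h^{1,1}$ and $2h^{1,0}+h^{2,1}$. In dimension $4$, the sums for $j=0,1,2$ are $2+2h^{1,1}+h^{2,2}$, $2h^{1,0}+2h^{2,1}$ and $2h^{2,0}+h^{3,1}$. Under the hypotheses of the corollary, they determine the remaining Hodge numbers.
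\end{proof}

\section{Connection with line bundles near the diagonal}

A line bundle $L$ on $X$ gives a line bundle $L\boxtimes L^{-1}$ on $X\times X$, which is trivial on the diagonal. If we only ask for a line bundle \emph{near} the diagonal, every $(1,1)$-class gives one. This construction is familiar from the theory of twisted differential operators (compare \cite[Section 2]{BB93}). It lets us repeat the product argument of Section 2 with transcendental classes.

We recall two standard results. Here $\Delta$ denotes a diagonal embedding and $\II$ its ideal.

\begin{itemize}
\item An equivalence $\DB(X)\simeq\DB(Y)$ induces an equivalence $\Theta:\DB(Y\times Y)\to\DB(X\times X)$ with $\Theta(\Delta_*\OO_Y)\simeq\Delta_*\OO_X$ and $\Theta(\Delta_*\omega_Y)\simeq\Delta_*\omega_X$. See \cite{Orl03}, or \cite[proof of Proposition 6.1]{Huy06}.

\item Let $\HH=\Delta^*\Delta_*\OO_X$, with the product obtained by applying $\Delta^*$ to the product of $\Delta_*\OO_X$. The Hochschild--Kostant--Rosenberg map is an isomorphism of algebras $\HH\simeq\bigoplus_p\Omega^p_X[p]$. (On Hochschild chains it is $a_0\otimes\dots\otimes a_p\mapsto\frac{1}{p!}a_0\,da_1\wedge\dots\wedge da_p$, which turns shuffle products into wedge products.) Its component of index $0$ is adjoint to the identity of $\Delta_*\OO_X$. Its component of index $1$ is adjoint, up to sign, to the class of the extension
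\begin{equation}\label{atiyah}
0\to\II/\II^2\to\OO_{X\times X}/\II^2\to\Delta_*\OO_X\to0,
\end{equation}
where $\II/\II^2=\Delta_*\Omega^1_X$. See \cite[Section 4, in particular Proposition 4.4]{Cal05}.
\end{itemize}

\begin{theo}\label{diag}
Suppose that $\DB(X)\simeq\DB(Y)$ and that the algebra $\bigoplus_pH^p(X,\Omega^p_X)$ is generated by $H^1(X,\Omega^1_X)$. Then there is an injection of graded algebras $H^{\bullet}(\OO_Y)\hookrightarrow H^{\bullet}(\OO_X)$.
\end{theo}

\begin{proof}
By GAGA we may work in the analytic topology. Let $\RR=\Delta^{-1}\OO_{X\times X}$ be the sheaf on $X$ of germs of holomorphic functions along the diagonal. We restrict objects on $X\times X$ to complexes of $\RR$-modules without changing notation. Thus $\Delta_*\OO_X=\RR/\II$, and $\Delta^*$ is the derived tensor product with $\RR/\II$, left adjoint to $\Delta_*$.

Consider pairs $(\LL,s)$, where $\LL$ is an invertible $\RR$-module and $s:\LL\to\Delta_*\OO_X$ is a surjection. The map $s$ identifies $\Delta^*\LL=\LL/\II\LL$ with $\OO_X$, so it defines a class
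\[
v(s)=\Delta^*s\in\Hom(\OO_X,\HH)=\bigoplus_pH^p(X,\Omega^p_X).
\]
Its component of index $0$ is $1$. By \eqref{atiyah}, its component of index $1$ is, up to sign, the obstruction to lifting $s$ to a map $\LL\to\RR/\II^2$.

\bigskip

1. \emph{The classes $v(s)$ span $\Hom(\OO_X,\HH)$.} Two pairs have a product $(\LL\otimes\LL',ss')$, and $v(ss')=v(s)v(s')$ because $\Delta^*$ commutes with tensor products. The quotient map $\RR\to\RR/\II$ has class $1$. So the span $V$ of the $v(s)$ is a subalgebra.

Let $\beta\in H^1(X,\Omega^1_X)$. Since the Hodge--de Rham spectral sequence degenerates, $\beta$ is represented by a \v{C}ech cocycle of closed holomorphic forms, which we may write $(df_{ij})$ on a fine enough cover. The functions
\[
g_{ij}(x,x')=\exp\bigl(f_{ij}(x)-f_{ij}(x')\bigr)\in1+\II
\]
do not change when constants are added to the $f_{ij}$, so they form a multiplicative cocycle. Let $\LL$ have local generators $e_i$ with $e_j=g_{ij}e_i$, and put $s(e_i)=1$. The local lifts $e_i\mapsto1\in\RR/\II^2$ differ by the classes of $g_{ij}-1$ in $\II/\II^2$, which are the $df_{ij}$. Hence
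\[
v(s)-1=\pm\beta+(\text{terms of index}\geq2).
\]
Multiplying such elements, we find that $V$ contains every product $\beta_1\cdots\beta_p$, up to terms of index greater than $p$. These products span $H^p(X,\Omega_X^p)$ by hypothesis. By descending induction on $p$, the space $V$ contains every $H^p(X,\Omega_X^p)$.

\bigskip

2. \emph{Choice of a pair.} Fix a non-zero map $\eta:\OO_Y\to\omega_Y[n]$, and put
\[
u=\Theta(\Delta_*\eta):\Delta_*\OO_X\to\Delta_*\omega_X[n].
\]
The functor $\Delta_*$ is faithful, since push-forward along a projection is a left inverse. So $u$ is non-zero, and so is its adjoint $u':\HH\to\omega_X[n]$. By Serre duality on $X$, composition with $u'$ is a non-zero linear form on $\Hom(\OO_X,\HH)$. Step 1 provides a pair $(\LL,s)$ with $u'\circ v(s)\neq0$. By adjunction, this says that $u\circ s\neq0$.

\bigskip

3. \emph{The injection.} For a complex of $\RR$-modules $K$, let $\Psi(K)=\mathscr{H}om_{\RR}(\LL,K)$, viewed as a complex of $\OO_X$-modules through the second projection. Then $\Psi(\Delta_*\OO_X)\simeq\OO_X$, with generator $s$. Moreover $\Psi(u)\neq0$, since on hypercohomology it sends $s$ to $u\circ s$.

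The exact functor $\Xi=\Psi\circ\Theta\circ\Delta_*$ thus sends $\OO_Y$ to $\OO_X$, and $\Xi(\eta)\neq0$. It induces a morphism of graded algebras
\[
H^{\bullet}(\OO_Y)=\Hom^{\bullet}(\OO_Y,\OO_Y)\longrightarrow\Hom^{\bullet}(\OO_X,\OO_X)=H^{\bullet}(\OO_X).
\]
By Serre duality on $Y$, the map $\eta$ factors through every non-zero $b:\OO_Y\to\OO_Y[i]$. Therefore $\Xi(b)\neq0$, and the morphism is injective.
\end{proof}

The closest construction I know is in \cite{Abu26b}. There a morphism $H^{\bullet}(\OO_Y)\to H^{\bullet}(\OO_X)$ is obtained by evaluating the transported cup product on $e^{zh}$, for $h$ ample and $z\in\CC$. That construction rests on the theorem of Calaque, Rossi and Van den Bergh on the Todd-corrected Hochschild--Kostant--Rosenberg isomorphisms \cite{CRV12}. The classes $v(s)$ play the part of these exponentials. As they come from functors, the compatibility with products is automatic, and no formality theorem is needed.

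\end{document}
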